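\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Volume of small flexible polyhedra]{On a Question of Gaifullin
about Volume of Small Flexible Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We show that every sphere $S^n$, $n\geq 3$, contains
embedded flexible polyhedra of arbitrarily small diameter whose volume
is not constant. This answers a question of Gaifullin for spherical
spaces. We also find the sharp bound on the total size of the hinges
below which the volume must be constant.
\end{abstract}
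\maketitle

\section{Introduction}

\subsection*{Gaifullin's question}

The bellows conjecture says that a flexible polyhedron of dimension at
least three keeps its volume while it flexes. In Euclidean spaces it
was proved by Sabitov \cite{Sa} for $n=3$ and by Gaifullin \cite{Ga1}
for all $n$. Gaifullin \cite{Ga4} also proved it for bounded polyhedra
in odd dimensional hyperbolic spaces. In spheres it is false, even
inside an open hemisphere, by examples of Alexandrov \cite{Al} and
Gaifullin \cite{Ga3}; see also \cite{Ga7}. But spherical polyhedra
cannot be rescaled, and the conjecture does hold if the edges are short
enough in terms of the number of vertices \cite{Ga5}. In \cite{Ga6},
Gaifullin asked whether each non-Euclidean space of constant curvature
has a constant $\varepsilon>0$, depending on the space alone, such that
all flexible polyhedra of diameter less than $\varepsilon$ have
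constant volume. We answer this question for all spheres. Hyperbolic
spaces are not discussed here.

We first fix the terminology. Let $S^n$ be the unit sphere in
$\R^{n+1}$, $n\geq3$, and let $|S^n|$ be its volume. Let $K$ be a
closed oriented $(n-1)$-dimensional pseudo-manifold. Its simplexes of
dimensions $n-1$ and $n-2$ are called \emph{facets} and \emph{ridges}.
Thus each ridge lies in two facets, and the sum of the oriented facets
is a cycle. A \emph{polyhedron} is a map $P:K\to S^n$ which sends the
vertices of each simplex to linearly independent vectors, and the
simplex itself to the spherical simplex they span. A \emph{flex} is a
continuous family of polyhedra $P_t$ with constant edge lengths. The
\emph{volume} $V(P)\in\R/|S^n|\Z$ is the integral of the volume form
over a chain bounded by $P(K)$. If $P$ is an embedding, then $V(P)$ is,
up to sign, the volume of a component of $S^n-P(K)$.

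Our main result shows that the answer to the question is negative, even
for embedded polyhedra homeomorphic to a sphere.

\begin{theorem}\label{main} Let $n\geq3$ and $0<\varepsilon<1$. There
are a triangulation $K$ of the great sphere $S^{n-1}\subset S^n$, a
flex $P_t:K\to S^n$, $0\leq t\leq\infty$, and a number $t_0>0$ with the
following properties.
\begin{enumerate}
\item[(a)] $P_\infty$ is the inclusion, and for all $x,x'\in S^{n-1}$
the distance from $P_t(x)$ to $P_t(x')$ is a non-decreasing function of
$t$.
\item[(b)] $P_t$ is an embedding for every $t>0$.
\item[(c)] For $0<t\leq t_0$, the polyhedron $P_t$ lies in a fixed open
ball of radius $\varepsilon/2$. The volume it encloses in this ball is
positive, and tends to $0$ as $t\to0$.
\end{enumerate}
In particular $P_t$, $0<t\leq t_0$, is a flex of embedded polyhedra of
diameter less than $\varepsilon$ whose volume is not constant.
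\end{theorem}

\subsection*{A condition for constant volume}

The known positive result for spheres is the following.

\begin{proposition}[\cite{Ga5}] If a flexible polyhedron in $S^n$,
$n\geq3$, has $N$ vertices and all its edges are shorter than
$2^{-N^2(n+4)}$, then its volume is constant during the flex.
\end{proposition}

By Theorem \ref{main}, the dependence on $N$ cannot be removed. The
next theorem identifies the quantity that has to be small. We write
$|F|$ for the $(n-2)$-dimensional volume of a ridge $F$, and call $F$ a
\emph{hinge} of a flex if the dihedral angle at $F$ is not constant.

\begin{theorem}\label{hinge} If the hinges of a flex in $S^n$,
$n\geq3$, satisfy
\begin{equation}\label{small}
\sum_{F\ \mathrm{hinge}}|F|<|S^{n-2}|,
\end{equation}
then the volume is constant during the flex. In every dimension there
is a flex with non-constant volume for which the two sides of
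\eqref{small} are equal.
\end{theorem}

\begin{corollary}\label{edges} If a flexible polyhedron in $S^n$,
$n\geq3$, has $N$ vertices and all its edges have length at most
$N^{-2}$, then its volume is constant during the flex.
\end{corollary}

\subsection*{Related work and sources of the method}

In their work on Milnor's conjecture, Guo and Luo \cite{GL} follow a
simplex to the boundary of the space of Gram matrices, where the normal
vectors become linearly dependent. They show that the behavior there
depends on whether the normals lie in an open half space. When the span
of a limit configuration contains a null vector, they project along
that vector and obtain a Euclidean configuration with the same Gram
matrix. Both proofs below have parallels with this point of view.

For Theorem \ref{main} we take Gaifullin's flexible cross-polytopes of
the simplest type \cite{Ga2}, \cite{Ga3}, which are built from the Gram
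matrix of $n$ independent normals, and let the Gram matrix be singular
and of arbitrarily large size. The matrix $H$ and the rational motion
in section 2 are his, up to notation. The new steps are to replace the
cross-polytope by the solution set of a complementarity problem, to read
off embeddedness from the identity \eqref{gram}, and to choose normals
in an open half space that crumple the sphere. The last step is a
uniform version of the reflection method of Motzkin and Schoenberg
\cite{MS}. For the general theory of the complementarity problem, which
we do not need, see \cite{STW}.

For Theorem \ref{hinge} we let the polyhedron degenerate over the
complex numbers and project its hinges along null vectors. Valuations
were applied to the bellows conjecture in \cite{CSW}. The combination of
Schl\"afli's formula with Liouville's theorem comes from \cite{Ga4} and
\cite{GI}. The cycles of hinges found in section 3 are analogues of the
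zero-sum cycles of edges that Gallet, Grasegger, Legersk\'y and Schicho
\cite{GGLS} found in Euclidean $3$-space.

\medskip

Section 2 studies folding maps of a sphere, and section 3 studies
degenerate polyhedra. The two sections are independent. They are used in
sections 4 and 5 to prove Theorems \ref{main} and \ref{hinge}
respectively.

\section{folding maps of a sphere}

We regard $\R^n$ as the orthogonal complement of a unit vector
$z\in\R^{n+1}$, and $S^{n-1}$ as its unit sphere. For a real number $a$
put $a_-=\max(-a,0)$. The \emph{fold} with unit normal $u\in\R^n$ is
the map
$$\phi_u(x)=x+2(u\cdot x)_-\,u.$$
It is the identity on the half space $u\cdot x\geq0$ and a reflection
on the opposite half space. It preserves norms and does not increase
distances.

\begin{lemma}\label{fold} Suppose that the unit vectors
$v_1,...,v_r\in\R^n$ lie in an open half space. Let
$$\Delta=\{x\in S^{n-1}\,|\ v_i\cdot x\geq0\ \mbox{for all}\ i\},
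\qquad \Phi=\phi_{v_r}\circ\dots\circ\phi_{v_1}.$$
Then the distance from $\Phi^M(x)$ to $\Delta$ tends to $0$ as
$M\to\infty$, uniformly in $x\in S^{n-1}$.
\end{lemma}

\begin{proof} Choose a unit vector $e$ and $\delta>0$ with
$v_i\cdot e\geq\delta$ for all $i$. For $y\in S^{n-1}$ let $l(y)$ be
the sum of the Euclidean lengths of the $r$ moves that take $y$ to
$\Phi(y)$. Each move is a non-negative multiple of some $v_i$, so
$\Phi(y)\cdot e-y\cdot e\geq\delta\, l(y)$. Therefore
$\sum_{j=0}^{M-1}l(\Phi^j(x))\leq2/\delta$, and one of the points
$y=\Phi^j(x)$, $j<M$, satisfies $l(y)\leq b$, where $b=2/(\delta M)$.

After the $i$-th move starting from $y$, the point is in the half space
$v_i\cdot x\geq0$ and is within $b$ of $y$. Hence $v_i\cdot y\geq-b$
for all $i$, and $y+(b/\delta)e$ lies in the cone over $\Delta$. Take
$M$ so large that $b<\delta$. Normalizing this vector, we get a point
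of $\Delta$ within $2b/\delta$ of $y$. All the folds fix that point and
do not increase distances. So $\Phi^M(x)$ is within
$2b/\delta=4/(\delta^2M)$ of it as well.
\end{proof}

We now look for a way to perform many folds at the same time. Let
$u_1,...,u_m$ be unit vectors in $\R^n$ and let $g_{kj}=u_k\cdot u_j$.
No independence is assumed, and repetitions are allowed. For
$0<\lambda<1$ put $\mu_k=\lambda^k$, and define $H=[h_{kj}]$ by
\begin{equation}\label{H}
h_{kk}=1,\qquad
h_{kj}=\frac{2\mu_j(\mu_jg_{kj}-\mu_k)}{\mu_j^2-\mu_k^2}\quad(k\neq j).
\end{equation}
For $0\leq t<\infty$ let
$$w_k(t)=\frac{2\mu_k(\mu_ku_k-tz)}{\mu_k^2+t^2},\qquad
c_k(t)=\frac{\mu_k^2}{\mu_k^2+t^2},$$
and let $w_k(\infty)=0$, $c_k(\infty)=0$. To $x\in\R^n$ and $q\in\R^m$
we associate the vector $p\in\R^m$ with entries
\begin{equation}\label{p}
p_k=u_k\cdot x+\sum_{j=1}^mh_{kj}q_j.
\end{equation}

\begin{lemma}\label{identity} Let $p$ and $p'$ be associated to $(x,q)$
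and $(x',q')$. Then for $0\leq t\leq\infty$,
\begin{equation}\label{gram}
\Big(x+\sum_kq_kw_k\Big)\cdot\Big(x'+\sum_kq'_kw_k\Big)
=x\cdot x'+2\sum_kc_k\,(q_kp'_k+q'_kp_k).
\end{equation}
\end{lemma}

\begin{proof} We may assume $t<\infty$. From \eqref{H}, for all $k$ and
$j$, equal or not,
\begin{equation}\label{two}
h_{kj}+h_{jk}=2g_{kj},\qquad \mu_k^2h_{kj}+\mu_j^2h_{jk}=2\mu_k\mu_j.
\end{equation}
It follows that
$$w_k\cdot w_j
=\frac{4\mu_k^2\mu_j^2g_{kj}+4\mu_k\mu_jt^2}{(\mu_k^2+t^2)(\mu_j^2+t^2)}
=2c_kh_{kj}+2c_jh_{jk}.$$
Also $w_k\cdot x=2c_k\,u_k\cdot x$ for $x\in\R^n$. Expand the left side
of \eqref{gram} by these two formulas and collect the terms containing
$c_k$.
\end{proof}

The sum on the right of \eqref{gram} is most useful when
\begin{equation}\label{lcp}
q_k\geq0,\qquad p_k\geq0,\qquad q_kp_k=0\qquad\mbox{for all }k.
\end{equation}

\begin{lemma}\label{solve} Fix $u_1,...,u_m$. For all sufficiently
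small $\lambda>0$ the following hold.
\begin{enumerate}
\item[(a)] For each $x\in\R^n$ there is a unique $q=q(x)$ satisfying
\eqref{p} and \eqref{lcp}. It depends continuously on $x$.
\item[(b)] $\R^n$ is covered by closed convex polyhedral cones $C_I$,
$I\subset\{1,...,m\}$, such that on $C_I$ the map $q$ is linear,
$q_k=0$ for $k\notin I$, and $p_k=0$ for $k\in I$.
\end{enumerate}
Moreover, as $\lambda\to0$, the map $x\mapsto x+2\sum_kq_k(x)u_k$
converges to $\phi_{u_m}\circ\dots\circ\phi_{u_1}$ uniformly on
$S^{n-1}$.
\end{lemma}

\begin{proof} Let $B$ be the matrix $H$ with its diagonal replaced by
zeros. Since $p_k-q_k=u_k\cdot x+(Bq)_k$, condition \eqref{lcp} is
equivalent to
\begin{equation}\label{fix}
q_k=\big(u_k\cdot x+(Bq)_k\big)_-\qquad\mbox{for all }k.
\end{equation}
For $j<k$ we have
$h_{kj}=2(g_{kj}-\lambda^{k-j})/(1-\lambda^{2(k-j)})$, which tends to
$2g_{kj}$ as $\lambda\to0$. Then $h_{jk}\to0$ by \eqref{two}. So $B$
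tends to the strictly lower triangular matrix $B^0$ with entries
$2g_{kj}$, $j<k$.

Give $\R^m$ the norm $\|q\|=\max_k10^{-k}|q_k|$. The operator norm of
$B^0$ is at most $2\sum_{i\geq1}10^{-i}=2/9$. Hence $\|B\|\leq1/2$ for
small $\lambda$. The right side of \eqref{fix} is then a contraction in
$q$ with constant $1/2$, and is continuous in $x$. This proves (a).

Every principal submatrix of $B$ also has norm at most $1/2$, so every
principal submatrix of $H$ is invertible. Thus for each $I$ the
equations $q_k=0$ $(k\notin I)$ and $p_k=0$ $(k\in I)$ determine $q$
and $p$ as linear functions $q^I(x)$ and $p^I(x)$. Let $C_I$ be the
cone where all entries of $q^I(x)$ and $p^I(x)$ are non-negative. By
uniqueness, $q=q^I$ on $C_I$. Any $x$ belongs to $C_I$ for
$I=\{k\,|\ q_k(x)>0\}$. This proves (b).

Finally let $q^0$ solve \eqref{fix} with $B^0$ in place of $B$, and put
$x_k=x+2\sum_{j\leq k}q^0_ju_j$. The equations say that
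$q^0_k=(u_k\cdot x_{k-1})_-$, that is, $x_k=\phi_{u_k}(x_{k-1})$. In
particular $0\leq q^0_k\leq1$ if $|x|=1$. Comparing the two fixed point
equations gives
$$\|q-q^0\|\leq\|Bq-B^0q^0\|\leq\tfrac12\|q-q^0\|+\|B-B^0\|\,\|q^0\|.$$
So $q\to q^0$ uniformly on $S^{n-1}$, which is the last assertion.
\end{proof}

\section{degenerate polyhedra}

We begin with an algebraic description of dihedral angles. Orient each
ridge $F$ by ordering its vertices $x_1,...,x_{n-1}$, and let $D_F>0$
be the square root of their Gram determinant. Let $\sigma^+$ and
$\sigma^-$ be the facets in whose boundaries $F$ appears with the signs
$+$ and $-$. For $\sigma=\sigma^\pm$, let $a_\sigma$ be the unit vector
in the span of $\sigma$ that is orthogonal to $F$ and points into
$\sigma$. It is a linear combination of the vertices of $\sigma$, with
real coefficients depending only on the edge lengths. Define $b_\sigma$
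by
$$b_\sigma\cdot y=\det(x_1,...,x_{n-1},a_\sigma,y)/D_F
\qquad\mbox{for all }y.$$
It is a unit normal to $\sigma$. The \emph{dihedral angle}
$\theta_F\in\R/2\pi\Z$ is the angle of the rotation taking
$(a_{\sigma^+},b_{\sigma^+})$ to $(a_{\sigma^-},b_{\sigma^-})$. It does
not depend on the orientation of $F$, and it is the usual oriented
dihedral angle up to a sign common to all ridges.

Extend the dot product bilinearly to complex vectors, and put
$e_\sigma=(a_\sigma-ib_\sigma)/\sqrt2$ and
$f_\sigma=(a_\sigma+ib_\sigma)/\sqrt2$. These vectors are null and
orthogonal to $F$, and
\begin{equation}\label{null}
e_\sigma\cdot f_\sigma=1,\qquad
\det(x_1,...,x_{n-1},e_\sigma,f_\sigma)=iD_F.
\end{equation}
By \eqref{null}, the two null bases of the plane orthogonal to $F$ are
related by
\begin{equation}\label{Q}
e_{\sigma^-}=Q_Fe_{\sigma^+},\qquad f_{\sigma^-}=Q_F^{-1}f_{\sigma^+},
\qquad Q_F=e_{\sigma^-}\cdot f_{\sigma^+}.
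\end{equation}
For fixed edge lengths, $Q_F$ is a polynomial in the coordinates of the
vertices, and $Q_F=\exp(i\theta_F)$.

Now let $\cM$ be the field of meromorphic functions on a compact
connected Riemann surface $X$. By a \emph{polyhedron over $\cM$} we
mean a map from the vertices of $K$ to $\cM^{n+1}$ such that the Gram
matrix of each simplex is a constant, real, positive definite matrix
with unit diagonal. The numbers $|F|$ and $D_F$ are determined by these
matrices. The formulas above define $Q_F\in\cM-\{0\}$, and
\eqref{null}, \eqref{Q} remain valid.

Fix a point $o\in X$, at which the vertices may have poles. Let
$\cO\subset\cM$ be the ring of functions holomorphic at $o$, and let
$\tau\in\cO$ have a simple zero at $o$. In this paper a \emph{lattice}
is the $\cO$-span of an orthonormal basis. Two lattices are
\emph{adjacent} if they can be written as
\begin{equation}\label{adj}
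L=M\oplus\cO e\oplus\cO f,\qquad
L'=M\oplus\cO\tau e\oplus\cO\tau^{-1}f,
\end{equation}
where $e,f$ are null, $e\cdot f=1$, and $M$ is a lattice in the
orthogonal complement of $e$ and $f$. This relation is symmetric, so it
defines a graph.

\begin{lemma}\label{tree} The graph of lattices in $\cM^3$ has no
circuits.
\end{lemma}

\begin{proof} Identify $\cM^3$ with the traceless $2\times2$ matrices,
with the form $\frac12\mathrm{tr}(AB)$. Conjugation identifies
$PGL_2(\cM)$ with $SO_3(\cM)$. This group is transitive on lattices,
and the stabilizer of $L_0=\mathfrak{sl}_2(\cO)$ is $PGL_2(\cO)$. Hence
the lattices form the set $PGL_2(\cM)/PGL_2(\cO)$, which is the vertex
set of a tree \cite[Chapter II, \S1]{Se}. The edges of that tree are
the translates of the pair $(L_0,\gamma L_0)$, where
$\gamma=\mathrm{diag}(\tau,1)$.

Conjugation by $\gamma$ fixes the diagonal matrices and multiplies the
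two off-diagonal entries by $\tau$ and $\tau^{-1}$. So
$(L_0,\gamma L_0)$ has the form \eqref{adj}. Any other pair of that
form is its image under an element of $O_3(\cM)=\pm SO_3(\cM)$, and
$-1$ preserves every lattice. Thus our graph is contained in the tree.
\end{proof}

Orient each edge of the graph of lattices in $\cM^{n+1}$ arbitrarily,
and let $\alpha=(L,L')$ be an edge, written as in \eqref{adj}. The
quotient $L/\tau L$ is a complex vector space with a non-degenerate
bilinear form. The image of
$L\cap L'=M\oplus\cO\tau e\oplus\cO f$ in it is the hyperplane
$\bar f^\perp$, where $\bar f$ is the class of $f$. So the null line
$\C\bar f$ depends only on $\alpha$, and so does
$$W_\alpha=\bar f^\perp/\C\bar f.$$
This is a complex space of dimension $n-1$ with a non-degenerate form.
The projection $L\cap L'\to W_\alpha$ preserves the values of dot
products at $o$. For $y_1,...,y_{n-1}\in L\cap L'$ put
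$$\omega_\alpha(y_1,...,y_{n-1})=-i\det(y_1,...,y_{n-1},e,f)(o).$$
Another choice in \eqref{adj} multiplies $\bar f$ by a scalar, divides
$\bar e$ by that scalar, and adds to it a vector of $\bar f^\perp$.
None of this changes the determinant. Hence $\omega_\alpha$ is a volume
form on $W_\alpha$ depending only on $\alpha$.

\begin{lemma}\label{residue} For a polyhedron over $\cM$, let $d_F$ be
the order of $Q_F$ at $o$. If $\sum_{d_F\neq0}|F|<|S^{n-2}|$, then
$\sum_Fd_F|F|=0$.
\end{lemma}

\begin{proof} For a simplex $G$ of $K$, let $M_G$ be the $\cO$-span of
its vertices. It has an orthonormal basis, obtained by the
Gram--Schmidt process with constant coefficients. For a facet $\sigma$,
the lattice $L_\sigma=M_\sigma\oplus\cO b_\sigma$ depends only on
$\sigma$, since the unit normal is unique up to sign. For a ridge $F$
and $j\in\Z$ let
$$L_F^j=M_F\oplus\cO\tau^je_{\sigma^+}\oplus\cO\tau^{-j}f_{\sigma^+}.$$
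By \eqref{Q}, $L_F^0=L_{\sigma^+}$ and $L_F^{d_F}=L_{\sigma^-}$. Let
$\gamma_F$ be the path from $L_{\sigma^+}$ to $L_{\sigma^-}$ through
the intermediate lattices $L_F^j$, viewed as a $1$-chain. Let
$s_\alpha(F)\in\{0,1,-1\}$ be the coefficient of the edge $\alpha$ in
$\gamma_F$, and put
$$Z_\alpha=\sum_Fs_\alpha(F)\,F.$$

Step 1. We show that $Z_\alpha$ is a cycle of $K$. Let $G$ be an
oriented $(n-3)$-simplex. It is not empty, since $n\geq3$. Write
$[\,\cdot:\cdot\,]$ for incidence numbers, and consider
$\Gamma_G=\sum_F[F:G]\gamma_F$. As
$\partial\gamma_F=-\sum_\sigma[\sigma:F]L_\sigma$, we have
$$\partial\Gamma_G=-\sum_\sigma\sum_F[\sigma:F][F:G]\,L_\sigma=0.$$
If $F$ contains $G$, then $M_F$ is the orthogonal sum of $M_G$ and the
span of a unit vector. So each edge of $\gamma_F$ is obtained by adding
$M_G$ to a pair of adjacent lattices in the orthogonal complement of
$G$, which is isometric to $\cM^3$. By Lemma \ref{tree}, the cycle
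$\Gamma_G$ is zero. The coefficient of $\alpha$ in $\Gamma_G$ equals
the coefficient of $G$ in $\partial Z_\alpha$. Hence
$\partial Z_\alpha=0$.

Step 2. Suppose $s_\alpha(F)\neq0$. The vertices of $F$ lie in both end
points of $\alpha$, so they project to a basis of $W_\alpha$ with the
same Gram matrix. Write $\omega_\alpha(F)$ for the value of
$\omega_\alpha$ on this basis. If $\alpha=(L_F^j,L_F^{j+1})$, then
$s_\alpha(F)=\mathrm{sign}\,d_F$, and $\omega_\alpha(F)=D_F$ by
\eqref{null}. If $\alpha=(L_F^{j+1},L_F^j)$, the two null lines
exchange their roles and both signs change. The path $\gamma_F$ has
$|d_F|$ edges. Therefore
\begin{equation}\label{sum}
\sum_Fd_F|F|=\sum_\alpha\ \sum_{F:\,s_\alpha(F)\neq0}
s_\alpha(F)\,\mathrm{sign}\,\omega_\alpha(F)\,|F|.
\end{equation}

Step 3. Fix $\alpha$. For a ridge $F$ of $Z_\alpha$, let
$E_F\subset W_\alpha$ be the real span of the projections of its
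vertices. It is a Euclidean space of dimension $n-1$, and
$\omega_\alpha$ is real on it and orients it. Suppose that two ridges
$F,F'$ of $Z_\alpha$ share an $(n-3)$-simplex $G$. Each of $E_F$ and
$E_{F'}$ is spanned over $\R$ by the vertices of $G$ and a unit vector
orthogonal to them. In $W_\alpha$ such a vector is unique up to sign.
Hence $E_F=E_{F'}$.

It follows from Step 1 that, for each real subspace $E$, the part of
$Z_\alpha$ formed by the ridges with $E_F=E$ is itself a cycle. This
cycle maps to the unit sphere of $E$, isometrically on each ridge. Its
contribution to \eqref{sum} is its signed volume, which is $|S^{n-2}|$
times the degree of the map. On the other hand, the contribution has
absolute value at most $\sum_{d_F\neq0}|F|<|S^{n-2}|$. So the degree is
zero. This holds for all $\alpha$ and $E$, and the sum \eqref{sum}
vanishes.
\end{proof}

\section{proof of theorem 1}

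\subsection*{The flex}

Fix $e\in S^{n-1}$, and let $U\subset S^n$ be the open ball of radius
$\varepsilon/2$ about $e$. Choose an $(n-1)$-simplex
$\Delta\subset S^{n-1}\cap U$. Its inward unit normals $v_1,...,v_n$
lie in an open half space, since they have positive dot product with
any interior point of $\Delta$. By Lemma \ref{fold}, if $u_1,...,u_m$
is the list $v_1,...,v_n$ repeated sufficiently often, then
$\phi_{u_m}\circ\dots\circ\phi_{u_1}$ maps $S^{n-1}$ into $U$.

Fix these vectors. For small $\lambda$, let $q(x)$ be given by Lemma
\ref{solve}, and define
$$P_t(x)=x+\sum_{k=1}^mq_k(x)\,w_k(t),\qquad 0\leq t\leq\infty.$$
This is continuous in $(x,t)$, and $P_\infty(x)=x$. By \eqref{gram} and
\eqref{lcp}, $P_t$ preserves norms. Since $w_k(0)=2u_k$, the last
assertion of Lemma \ref{solve} allows us to fix $\lambda$ so that
\begin{equation}\label{inU}
P_0(S^{n-1})\subset U.
\end{equation}

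Cut $S^{n-1}$ by the coordinate hyperplanes and by all the hyperplanes
that occur in the definitions of the cones $C_I$. Let $K$ be a
barycentric subdivision of the resulting decomposition into convex
spherical polytopes. Each simplex of $K$ lies in some $C_I$, and $P_t$
is linear on $C_I$. For $x,x'\in C_I$ all the products $q_k(x)p_k(x')$
vanish, so \eqref{gram} gives $P_t(x)\cdot P_t(x')=x\cdot x'$. Thus
$P_t$ is an isometry on every simplex of $K$, and $P_t:K\to S^n$ is a
flex.

\subsection*{Proof of (a) and (b)}

Let $x,x'\in S^{n-1}$. By \eqref{gram} and \eqref{lcp},
\begin{equation}\label{mono}
P_t(x)\cdot P_t(x')=x\cdot x'+2\sum_kc_k(t)\,r_k,
\end{equation}
where $r_k=q_k(x)p_k(x')+q_k(x')p_k(x)\geq0$. Each $c_k(t)$ is strictly
decreasing. This proves (a).

Suppose that $P_t(x)=P_t(x')$ for some $t>0$. Then
$$1\geq P_0(x)\cdot P_0(x')=1+2\sum_k\big(c_k(0)-c_k(t)\big)r_k.$$
Hence all $r_k$ are zero. Now \eqref{mono} gives $x\cdot x'=1$, so
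$x=x'$. This proves (b).

\subsection*{Proof of (c)}

By \eqref{inU} and compactness, there is $t_0>0$ such that
$P_t(K)\subset U$ for $t\leq t_0$. Let $0<t\leq t_0$. By (b) and the
Jordan--Brouwer theorem, $S^n-P_t(K)$ has two components. Let
$\Omega_t$ be the one which does not contain $-e$. It is open and not
empty, so its volume is positive.

We have $|P_t(x)\cdot z|\leq2t\sum_kq_k(x)/\mu_k$, and
$y\cdot e\geq\cos(1/2)$ for $y\in U$. So there is a constant $A$,
independent of $t$, such that $P_t(K)$ lies in
$$U_t=\{y\in U\,|\ |y\cdot z|\leq At\,(y\cdot e)\}.$$
This set is convex and contains $e$. Its complement in $S^n$ is
therefore connected. That complement contains $-e$ and misses $P_t(K)$.
Hence $\Omega_t\subset U_t$, and the volume of $\Omega_t$ tends to $0$
as $t\to0$. This proves (c). Since $V(P_t)$ is the volume of $\Omega_t$
up to sign, it is not constant on $(0,t_0]$. \qed

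\section{proof of theorem 3}

\subsection*{Constancy of the volume}

We use Schl\"afli's formula for polyhedra that need not be embedded
(see \cite[Section 2]{GI}). It says that along a smooth family of
polyhedra in $S^n$,
\begin{equation}\label{schlafli}
(n-1)\,dV=\pm\sum_F|F|\,d\theta_F,
\end{equation}
where the overall sign is fixed by the orientation conventions.

Consider a flex satisfying \eqref{small}. Let $\Sigma$ be the set of
all polyhedra that have the same edge lengths as those of the flex, and
the same value of $Q_F$ at every ridge that is not a hinge. This is a
real algebraic set, and the flex stays in one of its connected
components. Any two points of this component are joined by a
semi-algebraic path in $\Sigma$, and such a path is analytic outside
finitely many values of the parameter \cite{BCR}. As $V$ is continuous,
it is enough to prove that $V$ is constant along an analytic
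semi-algebraic arc in $\Sigma$.

Let $s$ be the parameter of the arc. The coordinates of the vertices
are algebraic functions of $s$, so they generate a finite extension
$\cM$ of $\C(s)$. This is the field of meromorphic functions on a
compact connected Riemann surface $X$, and the arc defines a polyhedron
over $\cM$. If $F$ is not a hinge, then $Q_F$ is a non-zero constant.
Thus, by \eqref{small}, Lemma \ref{residue} applies at every point of
$X$.

The function
$$h=\sum_F|F|\log|Q_F|$$
is harmonic away from the zeros and poles of the $Q_F$. Near any point
$o\in X$ it is the sum of a harmonic function and
$(\sum_Fd_F|F|)\log|\tau|$, and the latter term is zero by Lemma
\ref{residue}. So $h$ extends to a harmonic function on $X$, and is
constant. Taking the $(1,0)$ part of $dh$, we obtain
$$\sum_F|F|\,\frac{dQ_F}{Q_F}=0.$$
On the arc $Q_F=\exp(i\theta_F)$. Hence $\sum_F|F|\,d\theta_F=0$ there,
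and $V$ is constant by \eqref{schlafli}.

\subsection*{Sharpness}

Take two $(n-1)$-dimensional hemispheres in $S^n$ with a common
boundary $S^{n-2}$, triangulate them compatibly, and let the angle
$\theta$ between them vary. The hinges are the ridges in $S^{n-2}$, so
their total volume is $|S^{n-2}|$. The enclosed volume is
$\theta|S^n|/2\pi$, which is not constant. \qed

\subsection*{Proof of Corollary \ref{edges}}

Put $l=N^{-2}$ and $d=n-2$. Each ridge is contained in a ball of radius
$l$ in a great $d$-sphere. The substitution $\sin\varphi=v\sin l$ gives
$$\int_0^l\sin^{d-1}\varphi\,d\varphi
=\sin^dl\int_0^1\frac{v^{d-1}\,dv}{\sqrt{1-v^2\sin^2l}}
\leq l^d\int_0^{\pi/2}\sin^{d-1}\varphi\,d\varphi.$$
So each ridge has volume at most $\frac12l^d|S^d|$. There are fewer
than $N^{d+1}\leq N^{2d}=l^{-d}$ ridges. Hence \eqref{small} holds, and
Theorem \ref{hinge} applies. \qed

\end{document}
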